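\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{times}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\G}{\boldsymbol{G}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Ind}{\mathbf{1}}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\cC}{\mathcal{C}}

\title{A first moment proof for sampling colourings of\\
$G(n,d/n)$ up to the Gibbs Uniqueness Threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Efthymiou's algorithm samples a $k$-colouring of $G(n,d/n)$ by inserting the edges one at a time
and repairing each conflict with a Kempe switching. He proved that, for $k\geq(1+\epsilon)d$ and
large $d$, with probability $1-n^{-\Omega(1)}$ over the graph the output is within total variation
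distance $n^{-\Omega(1)}$ of uniform.

We give a short proof of this theorem, for the same algorithm and with the same exponents. We
compare the law of the algorithm with an \emph{unnormalised} uniform measure, in which the weight
of a colouring grows by the factor $k/(k-1)$ with every edge. The error is then at most a weighted
count of long two-coloured paths, and it is enough to bound the expectation of this count.

The proof uses no correlation decay, no contiguity, no prior estimate of the number of colourings
and no information about the degrees. Its external tools are two textbook inequalities.

\medskip
\noindent
{\bf Key words:} Random colouring, sparse random graph, Kempe chain, first moment.

\noindent
{\bf AMS subject classifications:} Primary 68W20, 05C80. Secondary 05C15, 82B44.
\end{abstract}

\section{Introduction}\label{sec:intro}

\noindent{\em Throughout, $\G=G(n,d/n)$ is the binomial random graph on $V=\{1,\ldots,n\}$. The
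expected degree $d$ and the number of colours $k$ stay fixed while $n$ grows.}

\medskip
The \emph{Gibbs distribution} of a graph gives equal probability to each of its proper
$k$-colourings. We are concerned with drawing an approximate sample from this distribution on $\G$,
when $k$ is only slightly larger than $d$. The usual obstacle is that $\G$ has vertices of degree
far above $k$, so estimates in terms of the maximum degree do not apply.

Earlier work in this range of $k$ follows two lines. The first analyses Glauber dynamics.
Efthymiou, Hayes, \v{S}tefankovi\v{c} and Vigoda \cite{EHSV} proved rapid mixing with about
$1.763d$ colours. Recently Li and Yang \cite{LY} and Schiller \cite{Sch} reached $(1+\epsilon)d$
and $d+d^{1/2+\epsilon}$ colours, respectively, for large $d$. The former use coupling independence
and entropy factorisation. The latter uses a block decomposition and a Bochner inequality.

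The second line builds the graph edge by edge while maintaining a colouring. It was started by
Efthymiou \cite{Eft12}, who reached $(1+\epsilon)d$ colours in \cite{Eft16}. That proof extends
Jonasson's uniqueness theorem for trees \cite{Jon} and applies it to the neighbourhoods along a
path, with a separate treatment of those that contain a high degree vertex or a cycle. Blanca et
al.\ \cite{BGGSVY} carried the method over to the Potts model on random regular graphs. Later,
Efthymiou \cite{Eft20} analysed a more general sampler, which for colourings needs only $k>d+1$. He
replaced uniqueness by contiguity with the planted model, relying on earlier work for the latter.
Galanis and Zhang \cite{GZ} have now reached $k\geq d/\log d$, with error $n^{-\omega(1)}$, through
a different, weighted, update. They use non-reconstruction on trees and the estimates of
\cite{BCE} for the number of colourings. The main theorems of \cite{LY,Sch,Eft20,GZ} are stated
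with probability $1-o(1)$ over the graph, whereas \cite{Eft16} has a polynomial rate.

Each of these analyses needs a substantial fact about the Gibbs distribution or its normalising
constant. Here we prove the main theorem of \cite{Eft16} without any such fact. The idea is never to
divide by the number of colourings. When an edge is inserted, switching multiplies the probability of
almost every surviving colouring by exactly $k/(k-1)$. So we compare the algorithm with the measure
that is multiplied by $k/(k-1)$ at \emph{every} surviving colouring. We do not know the total mass
of this measure, and we do not need to: once it is close to the law of the algorithm, its mass must
be close to $1$. What remains is a first moment calculation.

\begin{definition}
For $f:[k]^V\to\mathbb{R}$ let $\|f\|_1=\sum_\sigma|f(\sigma)|$. The \emph{total variation
distance} of two distributions $\nu,\nu'$ on $[k]^V$ is $\|\nu-\nu'\|=\frac12\|\nu-\nu'\|_1$.
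\end{definition}

We write $\mu$ for the Gibbs distribution of the input graph and $\hat\mu$ for the law of the output
of the algorithm of \cite{Eft16}, which is recalled in Section~\ref{sec:basics}. The next two
statements are Theorems 1 and 2 of \cite{Eft16}, with ``sufficiently large $d$'' made explicit.

\begin{theorem}\label{thm:main}
Fix $\epsilon>0$, $d\geq\max\{6,2/\epsilon\}$ and an integer $k\geq(1+\epsilon)d$. Set
$c=\frac{\epsilon}{80(1+\epsilon/4)\log d}$. For large $n$, with probability at least $1-n^{-c}$ the
graph $\G$ is $k$-colourable, the algorithm does not abandon it, and
\[
\|\mu-\hat\mu\|\leq n^{-c}.
\]
\end{theorem}

\begin{theorem}\label{thm:time}
In the same setting, the algorithm runs in time $O(n^2)$ except on a set of inputs $\G$ of
probability at most $2n^{-2/3}$.
\end{theorem}

Both theorems are derived in Section~\ref{sec:gnp}.

\begin{remark}
The analysis only assumes $d\geq6$ and $k>d+1$. It bounds the expected error, on the inputs that are
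not abandoned, by $O(n^{-\gamma})$ with $\gamma=\frac{\log((k-1)/d)}{9\log d}$; see
\eqref{eq:expected}. The range $k>d+1$ is the one reached in \cite{Eft20}.
\end{remark}

\paragraph{Remarks on the sources of the ideas}
The algorithm, the bijection given by switching, and the union bound over two-coloured paths are
from \cite{Eft12,Eft16}. The total error is written as a sum over cycles in \cite{BGGSVY}. Our first
moment is, in effect, a calculation in the planted model, which \cite{Eft20} brought to this
problem. Following unnormalised weights along a sequence of distributions is familiar from
importance sampling \cite{Neal}, and \cite{GZ} normalises by essentially the same factor per edge.
The correction for short cycles in \eqref{eq:zF} is the one known from small subgraph conditioning,
e.g.\ \cite{BCE}. What we add is Theorem~\ref{thm:total}, which makes any transfer from the planted
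model unnecessary, and the estimate in Theorem~\ref{thm:moment}.

\paragraph{Notation}
All graphs are on $V$ and are identified with their edge sets, so $|H|$ counts edges. For a path or
cycle $C$, the set of vertices it visits is $V(C)$. An \emph{assignment} is an element
$\sigma\in[k]^V$, and $\Omega_H$ is the set of assignments that colour $H$ properly. We write
$\E_\sigma$ for the average over \emph{all} $k^n$ assignments. Logarithms are natural unless a base
is shown. Implicit constants depend only on $d$ and $k$. If the input has no proper colouring, we
set $\|\mu-\hat\mu\|=1$.

\section{Basic Description}\label{sec:basics}

Take a graph $H$, a vertex $v$, an assignment $\sigma$ and a colour $q\neq\sigma_v$. The
\emph{disagreement graph} (or Kempe chain) $Q(H,v,\sigma,q)$ is the component of $v$ in the subgraph
of $H$ induced by the vertices of colour $\sigma_v$ or $q$. The \emph{$q$-switching} $\sigma^q$ is
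obtained by exchanging these two colours on this component. No outside neighbour of the component
has either colour, so $\sigma\in\Omega_H$ implies $\sigma^q\in\Omega_H$.

Call a cycle \emph{short} if its length is at most
\[
L=(\log_d n)/9.
\]
Let $\X$ be the set of graphs that have at most $(1+n^{-1/3})dn/2$ edges and whose short cycles are
pairwise vertex-disjoint. The algorithm abandons an input $G\notin\X$. For $G\in\X$ it does the
following.

\medskip\noindent
{\bf Set up:} Let $G_0$ be the union of the short cycles of $G$. List the other edges in uniformly
random order as $e_0,\ldots,e_{r-1}$, where $e_i=\{v_i,u_i\}$, and put $G_{i+1}=G_i\cup\{e_i\}$. Draw
$Y_0$ uniformly from $\Omega_{G_0}$.

\medskip\noindent
{\bf Update:} For $i=0,\ldots,r-1$, obtain $Y_{i+1}$ from $Y_i$ as follows. If
$Y_i(v_i)\neq Y_i(u_i)$, change nothing. Otherwise, draw $q$ uniformly from
$[k]\setminus\{Y_i(v_i)\}$ and apply the $q$-switching at $v_i$ in $G_i$. The output is $Y_r$.

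\medskip
An update fails to give a proper colouring when the disagreement graph contains $u_i$. The rule
still makes sense for improper assignments, and what it does to them plays no role below.

\section{The setting for the analysis of the algorithm}\label{sec:setting}

Let $\kappa=k/(k-1)$. For a pair $f=\{v,u\}$ and a graph $H$ define
\[
w_f(\sigma)=\kappa\,\Ind\{\sigma_v\neq\sigma_u\},\qquad
w_H=\prod_{f\in H}w_f=\kappa^{|H|}\,\Ind_{\Omega_H},\qquad
z(H)=\E_\sigma[w_H].
\]
Thus $w_H$ is a multiple of the Gibbs distribution of $H$. Unlike that distribution, it is a product
over the edges, and so it is easy to average over a random graph.

The algorithm sees only part of the graph at any one time. If each edge of $H$ is kept independently
with probability $t\in[0,1]$, the mean weight of the resulting subgraph is
\[
w^t_H=\prod_{f\in H}(1-t+t\,w_f),\qquad 0\leq w^t_H\leq\kappa^{|H|}.
\]
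The $k\times k$ matrix with entries $(1-t+t\kappa\Ind\{a\neq b\})/k$ has the eigenvalue $1$ once and
the eigenvalue $-t/(k-1)$ with multiplicity $k-1$. Taking the trace of its $|C|$-th power gives, for
every cycle $C$,
\begin{equation}\label{eq:cycle}
\E_\sigma[w^t_C]=1+(k-1)\Big(\frac{-t}{k-1}\Big)^{|C|}.
\end{equation}
In particular, if $k\geq3$ and $F$ is the union of vertex-disjoint cycles $C_1,\ldots,C_s$, then
\begin{equation}\label{eq:zF}
z(F)=z(C_1)\cdots z(C_s),\qquad\text{and each } z(C_j)\geq1/2.
\end{equation}

\section{Updating Colourings}\label{sec:update}

Fix a graph $H$ and a pair $e=\{v,u\}\notin H$. Let $K$ be the transition matrix, on $[k]^V$, of the
update that inserts $e$ into $H$. We regard functions on $[k]^V$ as row vectors. Call a path
\emph{two-coloured} by $\sigma$ if two different colours alternate along it. The update takes $w_H$
to $w_{H\cup\{e\}}$, up to an error caused by such paths.

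\begin{theorem}\label{thm:step}
Let $N(\sigma)$ be the number of paths from $v$ to $u$ in $H$ that are two-coloured by $\sigma$. Then
\[
\|w_HK-w_{H\cup\{e\}}\|_1\leq\sum_\sigma w_H(\sigma)N(\sigma).
\]
\end{theorem}

We prove Theorem~\ref{thm:step} in Section~\ref{sec:step}.

\section{Random Colouring Algorithm}\label{sec:algorithm}

Now fix an input $G\in\X$ and the order $e_0,\ldots,e_{r-1}$. Let $N_i(\sigma)$ count the paths from
$v_i$ to $u_i$ in $G_i$ that are two-coloured by $\sigma$, and put
\begin{equation}\label{eq:S}
S=\frac{1}{z(G_0)}\sum_{i=0}^{r-1}\E_\sigma[w_{G_i}N_i].
\end{equation}

\begin{theorem}\label{thm:total}
For every $G\in\X$ and every fixed order of the edges, the law of $Y_r$ is within total variation
distance $S$ of $\mu$.
\end{theorem}

We prove Theorem~\ref{thm:total} in Section~\ref{sec:total}. Note that the only denominator in
\eqref{eq:S} is the explicit product \eqref{eq:zF}. The unknown numbers
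$|\Omega_{G_1}|,\ldots,|\Omega_{G_r}|$ do not occur.

\section{Random Colouring $G(n,d/n)$}\label{sec:gnp}

From now on $d\geq6$, $k>d+1$ and $n$ is large. Let $\cC$ be the set of short cycles of the complete
graph on $V$, and set
\[
p=\frac dn,\qquad x=\frac{p}{1-p},\qquad y=\kappa x,\qquad \eta=n^{-6/7}.
\]
One counting estimate contains all that we need to know about short cycles.

\begin{lemma}\label{lem:count}
Let $v\in V$, and let $D$ be either empty or a cycle of any length. Then
\[
\sum_{C\in\cC\setminus\{D\}:\ v\in V(C)}y^{|C\setminus D|}\leq\eta.
\]
\end{lemma}

The proof is in Section~\ref{sec:count}. Apply the lemma first with $D=\emptyset$ and all $v$, and
then with $D=C'$ and $v\in V(C')$. This gives
\begin{equation}\label{eq:pairs}
\sum_{C\in\cC}y^{|C|}\leq n\eta,\qquad
\sum_{\substack{C,C'\in\cC,\ C\neq C'\\ V(C)\cap V(C')\neq\emptyset}}y^{|C\cup C'|}
\leq n\eta\cdot L\eta=o(n^{-2/3}).
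\end{equation}

\begin{corollary}\label{cor:X}
$\Pr[\G\notin\X]=o(n^{-2/3})$.
\end{corollary}

\begin{proof}
Since $p\leq y$, the second sum in \eqref{eq:pairs} bounds the probability that two short cycles of
$\G$ meet. The number of edges is binomial, with mean at most $dn/2$ and fourth central moment
$O(n^2)$. So it exceeds $(1+n^{-1/3})dn/2$ with probability $O(n^{-2/3})$, and the sixth central
moment, which is $O(n^3)$, improves this to $O(n^{-1})$.
\end{proof}

The main estimate is the following one. We prove it in Section~\ref{sec:moment}.

\begin{theorem}\label{thm:moment}
Let $\gamma=\frac{\log((k-1)/d)}{9\log d}$. Averaging over $\G$ and over the order of the edges,
\[
\E\big[S\,\Ind\{\G\in\X\}\big]=O\Big(\Big(\frac{d}{k-1}\Big)^{L}\Big)=O(n^{-\gamma}).
\]
\end{theorem}

\subsection{Proof of Theorem \ref{thm:main}}

The law $\hat\mu$ is the average, over the orders, of the laws in Theorem~\ref{thm:total}. By
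convexity of the distance and Theorem~\ref{thm:moment},
\begin{equation}\label{eq:expected}
\E\big[\|\mu-\hat\mu\|\,\Ind\{\G\in\X\}\big]=O(n^{-\gamma}).
\end{equation}
Under the assumptions of Theorem~\ref{thm:main} we have $k-1\geq(1+\epsilon/2)d>d$. Using
$\log(1+s)\geq s/(1+s)$,
\[
\gamma\geq\frac{\log(1+\epsilon/4)}{9\log d}\geq\frac{\epsilon}{36(1+\epsilon/4)\log d}>2c.
\]
Also $c<1/(20\log d)<2/3$. By Corollary~\ref{cor:X} and Markov's inequality, the probability that
$\G\notin\X$ or $\|\mu-\hat\mu\|>n^{-c}$ is $o(n^{-2/3})+O(n^{c-\gamma})=o(n^{-c})$. By our
convention, this event includes the graphs that are not $k$-colourable. \qed

\subsection{Proof of Theorem \ref{thm:time}}

We count as in \cite{Eft16}, with unit cost for arithmetic operations and random choices. By
Corollary~\ref{cor:X} we may assume that the input is in $\X$, so it has $O(n)$ edges. One breadth
first search per edge finds $G_0$, and inspecting the components of $G_0$ confirms membership in
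$\X$. Each update takes at most one more search. All this costs $O(n^2)$.

To draw $Y_0$, give uniform colours to the isolated vertices and to one vertex of each cycle. Then
go round each cycle, drawing each colour from its conditional law. Let $J$ be the all-ones
$k\times k$ matrix. A path with $j$ edges and end colours $a,b$ has $((J-I)^j)_{ab}$ proper
colourings, so the conditional laws can be read off the first $L$ powers of $J-I$. This costs
$O(n)$. \qed

\section{Proof of Theorem \ref{thm:moment}}\label{sec:moment}

We will sum separately over the short cycles of $\G$ and over its other edges. The first lemma below
bounds the sum over the other edges. The second will show that the two sums cancel. Both hold
uniformly in $t\in[0,1]$.

\begin{lemma}\label{lem:B}
For an assignment $\sigma$, let $B_t(\sigma)=(1-p)^{\binom n2}\sum_Rx^{|R|}w^t_R(\sigma)$, where $R$
ranges over the graphs with no short cycle. Then
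\[
B_t(\sigma)\leq O(1)\cdot\exp\Big(-\sum_{C\in\cC}x^{|C|}w^t_C(\sigma)\Big).
\]
\end{lemma}

\begin{lemma}\label{lem:Phi}
Let $\Phi_t=\sum_{C\in\cC}x^{|C|}\big(w_C/z(C)-w^t_C\big)$. For every $U\subseteq V$ and
$\tau\in[k]^U$,
\[
\E_\sigma[\exp(\Phi_t)\mid\sigma_U=\tau]\leq O(1)\cdot\exp(3\eta|U|).
\]
\end{lemma}

The lemmas are proved in Sections~\ref{sec:B} and~\ref{sec:Phi}.

\begin{proof}[Proof of Theorem \ref{thm:moment}]
Generate the order by giving each pair $f$ an independent uniform label $t_f\in[0,1]$ and sorting by
label. Then an edge $e\in\G\setminus G_0$ is inserted into the graph
$H_e=G_0\cup\{f\in\G:t_f<t_e\}$.

Let $P$ be a path of the complete graph with $\ell\geq3$ vertices. Let $e$ be the pair of its ends,
and let $D$ be the cycle $P\cup\{e\}$. Write $I_P(\sigma)$ for the indicator that $P$ is
two-coloured. Then $S=\sum_PS_P$, where
\[
S_P=\Ind\{e\in\G\setminus G_0,\ P\subseteq H_e\}\cdot\frac{\E_\sigma[I_P\,w_{H_e}]}{z(G_0)}.
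\]
If $S_P\neq0$, then $D\subseteq\G$ and $e$ lies on no short cycle, so $\ell>L$. Fix a path $P$ with
$\ell>L$ and condition on $t_e=t$.

For a graph $G\in\X$ containing $D$, put $F=G_0$ and $R=G\setminus(F\cup D)$. Then $F$ is a union of
vertex-disjoint short cycles, $R$ has no short cycle, the pair $(F,R)$ determines $G$, and
\[
\Pr[\G=G]=(1-p)^{\binom n2}\,x^{\ell}\,x^{|F\setminus D|}\,x^{|R|}.
\]
When $S_P\neq0$, the graph $H_e$ is the disjoint union of $P$, $F\setminus D$ and
$R'=\{f\in R:t_f<t\}$. As $I_Pw_P=\kappa^{\ell-1}I_P$, in all cases we have
$S_P\leq\kappa^{\ell-1}\E_\sigma[I_P\,w_{F\setminus D}\,w_{R'}]/z(F)$. Averaging over the labels of
$R$ turns $w_{R'}$ into $w^t_R$. All terms are non-negative, so we may let $F$ and $R$ vary
independently. This gives
\begin{equation}\label{eq:split}
\E\big[S_P\Ind\{\G\in\X\}\mid t_e=t\big]\leq x^\ell\kappa^{\ell-1}\,\E_\sigma[I_P\,A\,B_t],
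\qquad
A=\sum_F\frac{x^{|F\setminus D|}\,w_{F\setminus D}}{z(F)},
\end{equation}
where $F$ ranges over all unions of vertex-disjoint short cycles, including the empty one.

By \eqref{eq:zF}, each term of $A$ is a product over the cycles of $F$. Dropping disjointness,
\[
A\leq\prod_{C\in\cC}\Big(1+\frac{x^{|C\setminus D|}\,w_{C\setminus D}}{z(C)}\Big)
\leq\exp\Big(\sum_{C\in\cC}\frac{x^{|C|}\,w_C}{z(C)}+2\eta\ell\Big).
\]
Indeed, $C\setminus D=C$ unless $C$ passes through one of the $\ell$ vertices of $D$. A cycle that
does contributes at most $2y^{|C\setminus D|}$ to the exponent, and by Lemma~\ref{lem:count} these
contributions total at most $2\eta\ell$. With Lemma~\ref{lem:B} we obtain
\[
A\,B_t\leq O(1)\cdot\exp(\Phi_t+2\eta\ell).
\]

There are $k(k-1)$ ways to two-colour $P$, each of probability $k^{-\ell}$, and
$k(k-1)k^{-\ell}\kappa^{\ell-1}=(k-1)^{2-\ell}$. Applying Lemma~\ref{lem:Phi} to each of them, with
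$U=V(P)$, we see that \eqref{eq:split} is at most
\[
O(1)\cdot x^\ell(k-1)^{-\ell}\exp(5\eta\ell),
\]
uniformly in $t$ and $P$. There are at most $n^\ell$ paths with $\ell$ vertices. Therefore
\[
\E\big[S\,\Ind\{\G\in\X\}\big]\leq O(1)\sum_{\ell>L}\theta^\ell,
\qquad
\theta=\frac{nx\exp(5\eta)}{k-1}=(1+O(\eta))\frac{d}{k-1}.
\]
Since $d<k-1$ and $\eta L=o(1)$, the sum is $O((d/(k-1))^L)$.
\end{proof}

\subsection{Proof of Lemma \ref{lem:B}}\label{sec:B}

We use Janson's inequality \cite[Theorem 8.1.1]{AS}. If a random graph $\boldsymbol R$ has
independent edges, with arbitrary probabilities, then it contains no member of $\cC$ with
probability at most $\exp(-\lambda+\Delta/2)$. Here
$\lambda=\sum_{C\in\cC}\Pr[C\subseteq\boldsymbol R]$, and $\Delta$ is the sum of
$\Pr[C\cup C'\subseteq\boldsymbol R]$ over the ordered pairs of distinct $C,C'\in\cC$ with a common
edge.

Fix $\sigma$ and put $\beta_f=x(1-t+t\,w_f(\sigma))\in[0,y]$. Let $\boldsymbol R$ contain each pair
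$f$ independently with probability $\beta_f/(1+\beta_f)$. Then
\begin{equation}\label{eq:tilt}
B_t(\sigma)=(1-p)^{\binom n2}\prod_f(1+\beta_f)\cdot\Pr[\boldsymbol R\text{ has no short cycle}].
\end{equation}
If the colour classes of $\sigma$ have sizes $n_1,\ldots,n_k$, then
$\sum_fw_f(\sigma)=\frac\kappa2(n^2-\sum_an_a^2)\leq n^2/2$, by Cauchy--Schwarz. Hence
$\sum_f\beta_f\leq xn^2/2$, and the factor in front of the probability in \eqref{eq:tilt} is at most
$\exp(xn^2/2-p\binom n2)=O(1)$.

The probability of the edge $f$ lies between $(1-y)\beta_f$ and $y$. So \eqref{eq:pairs} gives
$\Delta=o(1)$ and
\[
\lambda\geq(1-Ly)\sum_{C\in\cC}x^{|C|}w^t_C(\sigma)
\geq\sum_{C\in\cC}x^{|C|}w^t_C(\sigma)-Ly\,n\eta.
\]
As $Ly\,n\eta=o(1)$, Janson's inequality completes the proof. \qed

\subsection{Proof of Lemma \ref{lem:Phi}}\label{sec:Phi}

We use the bounded differences inequality \cite{McD} in its exponential moment form, which is
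Hoeffding's lemma applied to one variable at a time. If a function $\Phi$ of at most $n$ independent
variables changes by at most $b$ when one variable is changed, then
$\E[\exp(\Phi)]\leq\exp(\E[\Phi]+nb^2/8)$.

There are at most $n^j$ cycles of length $j$, and $\E_\sigma[w_C/z(C)]=1$. So \eqref{eq:cycle} gives
\[
|\E_\sigma[\Phi_t]|\leq(k-1)\sum_{j\geq3}\Big(\frac{nx}{k-1}\Big)^j=O(1).
\]
The term of $\Phi_t$ indexed by $C$ lies in $[-y^{|C|},2y^{|C|}]$ and depends only on the colours of
$V(C)$. By Lemma~\ref{lem:count} with $D=\emptyset$, recolouring one vertex changes $\Phi_t$ by at
most $3\eta$. Consequently, fixing the colours of $U$ moves the mean by at most $3\eta|U|$. The
inequality, applied to the other colours, gives
\[
\E_\sigma[\exp(\Phi_t)\mid\sigma_U=\tau]\leq\exp\big(O(1)+3\eta|U|+9n\eta^2/8\big),
\]
and $n\eta^2=o(1)$. \qed

\section{Proof of Theorem \ref{thm:step}}\label{sec:step}

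Consider the pairs $(\sigma,q)$ with $\sigma\in\Omega_H$ and $q\neq\sigma_v$. Call a pair
\emph{pathological} if $u$ belongs to $Q(H,v,\sigma,q)$. Let $m=\kappa^{|H|}/(k-1)$, and let
$\delta_\sigma$ be the unit mass at $\sigma$. The definition of the update gives the first identity
below. The second holds because $\kappa=1+1/(k-1)$, and the pairs with $q=\sigma_u$ list each
$\sigma\in\Omega_{H\cup\{e\}}$ exactly once:
\begin{align*}
w_HK&=\kappa^{|H|}\,\Ind_{\Omega_{H\cup\{e\}}}
 +m\sum_{(\sigma,q):\ \sigma_u=\sigma_v}\delta_{\sigma^q},\\
w_{H\cup\{e\}}&=\kappa^{|H|}\,\Ind_{\Omega_{H\cup\{e\}}}
 +m\sum_{(\sigma,q):\ \sigma_u=q}\delta_\sigma.
\end{align*}
The map $(\sigma,q)\mapsto(\sigma^q,\sigma_v)$ preserves the disagreement graph, so it is an
involution on the pairs. On a non-pathological pair it keeps the colour of $u$, while $q$ and the
colour of $v$ trade places. It therefore matches the non-pathological pairs of the first sum with
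those of the second, and matched terms are equal.

No pair occurs in both sums. Hence $\|w_HK-w_{H\cup\{e\}}\|_1$ is at most $m$ times the number of
pathological pairs. A colouring $\sigma\in\Omega_H$ belongs to at most $k-1$ such pairs, and to none
if $N(\sigma)=0$. Since $(k-1)m=w_H(\sigma)$, this is the claimed bound. \qed

\section{The rest of the proofs}

\subsection{Theorem \ref{thm:total}}\label{sec:total}

Let $\hat\mu_i$ be the law of $Y_i$, let $K_i$ be the transition matrix of the update that inserts
$e_i$, and put $\nu_i=w_{G_i}/(k^nz(G_0))$. Then $\hat\mu_0=\nu_0$ and
\[
\hat\mu_{i+1}-\nu_{i+1}=(\hat\mu_i-\nu_i)K_i+(\nu_iK_i-\nu_{i+1}).
\]
A transition matrix does not increase $\|\cdot\|_1$. By Theorem~\ref{thm:step}, the last bracket has
norm at most $\E_\sigma[w_{G_i}N_i]/z(G_0)$. Summing over $i$, we get
$\|\hat\mu_r-\nu_r\|_1\leq S$.

Let $\rho$ be the total mass of $\nu_r$. Since $\hat\mu_r$ has mass $1$, we have $|1-\rho|\leq S$. If
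$G$ has no proper colouring, then $\rho=0$, so $S\geq1$ as required. Otherwise $\nu_r=\rho\mu$, and
\[
2\|\hat\mu_r-\mu\|=\|\hat\mu_r-\mu\|_1\leq\|\hat\mu_r-\nu_r\|_1+|\rho-1|\leq2S.
\]
This proves the theorem. \qed

\subsection{Lemma \ref{lem:count}}\label{sec:count}

Give weight $1$ to the edges of $D$ and weight $y$ to all other pairs, so that $y^{|C\setminus D|}$
is the product of the weights along $C$. Since $ny\to\kappa d<d+1$, the pairs at any one vertex have
total weight at most $2+ny\leq d+3$.

A cycle $C\neq D$ has an edge outside $D$. Suppose that $C$ has length $j$ and passes through $v$.
Deleting such an edge, of weight $y$, leaves a path on $j$ vertices that contains $v$ and determines
$C$. Choose the position of $v$ on this path and grow the path outwards from $v$, one edge at a
time. This shows that these paths have total weight at most $j(d+3)^{j-1}$. So the sum in the lemma
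is at most
\[
y\sum_{j\leq L}j(d+3)^{j-1}\leq yL^2(d+3)^L
=O\Big(n^{-1+\frac{\log(d+3)}{9\log d}}\log^2n\Big).
\]
For $d\geq6$ we have $\frac{\log(d+3)}{9\log d}\leq\frac{\log9}{9\log6}<0.14<\frac17$. Hence the sum
is at most $n^{-6/7}$ for large $n$. \qed

\end{document}
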